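# The complexity of strong approximation for SDEs with bounded measurable drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neuenkirch and Szölgyenyi bounded the Euler error for $dX=b(X)\,dt+dW$ by a Brownian quadrature error. We prove a two-sided reduction to quadrature, valid for every bounded measurable drift in every dimension. For each drift it determines the minimal mean-square error on equidistant grids up to constants, and the optimal error–cost trade-off of adaptive methods up to a logarithm. The Euler scheme has order $(1+\alpha)/2$ if and only if $b$ satisfies a weighted $B^\alpha_{2,\infty}$ condition. Adaptivity cannot improve the worst-case order for Hölder drifts. It gives order $1$ for piecewise Lipschitz drifts and order $3/2$ for piecewise constant drifts. No nonconstant drift admits an order above $3/2$.

## 1. Introduction

Let $b:\mathbb R^d\to\mathbb R^d$ be Borel with $|b|\le K$, where $K\ge1$. The equation
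$$X_t=x_0+\int_0^t b(X_s)\,ds+W_t$$
has a pathwise unique strong solution [15, 16].

A *method* evaluates $W$ sequentially at finitely many times in $[0,1]$ and returns an approximation $\hat X$ of $X_1$. The evaluation times, the decision to stop and the output are Borel functions of the values seen so far and of an independent random seed. Let $N$ be the number of evaluations. We consider the infimum of $\|X_1-\hat X\|_2$ over three classes:

- $e_n^{\rm eq}$: methods using $W_{1/n},\dots,W_1$;
- $e_n^{\rm det}$: methods using $n$ deterministic times;
- $e_n^{\rm ad}$: all methods with $EN\le n$.

### Previous results

*Upper bounds.* For $d=1$ and a drift whose irregular part is in $W^{\alpha,2}\cap L^1$, Neuenkirch and Szölgyenyi [1] obtained the Euler order $(1+\alpha)/2-\epsilon$, using a graded grid when $\alpha>1/2$. They suggested that Besov spaces might explain why indicators and $\frac12$-Hölder drifts give the same order.

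On equidistant grids, order $(1+\alpha)/2-\epsilon$ is known for $b\in C^\alpha$ (Butkovsky, Dareiotis and Gerencsér [2]) and for bounded $b\in\dot W^{\alpha,m}$ with $m\ge\max(d,2)$ (Dareiotis, Gerencsér and Lê [3]). Order $1/2-\epsilon$ holds for all bounded $b$ [3, 4]. For drifts that are Lipschitz on finitely many bounded Lipschitz domains and $d\ge2$, [3] obtains $(d+1)/(2d)-\epsilon$ and leaves its sharpness open. For smoother interfaces and pieces, Rauhögger [5] obtains $3/4-\epsilon$ with a Milstein-type method.

*Lower bounds.* For $d=1$ and deterministic times, order $3/4$ is optimal for piecewise smooth drifts with a jump (Müller-Gronbach and Yaroslavtseva [6], Ellinger [7]). These three authors also constructed particular Sobolev and Hölder drifts for which $(1+\alpha)/2$ is optimal [8, 9].

*Adaptive methods.* Following [10], Yaroslavtseva [11] reached order $1$ for scalar piecewise smooth drifts. Hefter, Herzwurm and Müller-Gronbach [12] showed that order $1$ cannot be exceeded if a scalar drift is smooth and nonconstant on some interval.

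I know of no earlier two-sided estimate for an arbitrary drift, no converse theorem, and no lower bound excluding adaptive order $1$ for any bounded drift.

### Results

Let $g_t$ be the density of $W_t$ and $P_tf=g_t*f$. The variance of a random vector is the trace of its covariance. Define
$$w_h=\int_0^hP_tb\,dt,\qquad v_h(x)=\operatorname{Var}\int_0^h b(x+W_t)\,dt,\qquad \mu(f)=E\int_0^1f(X_t)\,dt.$$

Constants $c,C>0$ depend only on $d$ and $K$. Constants $c_b,C_b$, and those implicit in the asymptotic symbols $O$ and $\asymp$, may also depend on $b$ and $x_0$. "Nonconstant" means not a.e. constant. "Dyadic" means belonging to $\{1,\frac12,\frac14,\dots\}$.

On a grid $0=\tau_0<\dots<\tau_N=1$ with steps $h_k=\tau_{k+1}-\tau_k$, the *averaged Euler scheme* is
$$\hat X_0=x_0,\qquad \hat X_{\tau_{k+1}}=\hat X_{\tau_k}+w_{h_k}(\hat X_{\tau_k})+W_{\tau_{k+1}}-W_{\tau_k}.$$
Such averaging is used for weak approximation in [13]. The ordinary Euler scheme has $h_kb$ in place of $w_{h_k}$. For either scheme put $\varepsilon=\big\|\max_k|X_{\tau_k}-\hat X_{\tau_k}|\big\|_2$.

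**Theorem 1 (minimal error).** Let $\Sigma(h)=\mu(v_h)/h$. The averaged Euler scheme with $n$ equal steps satisfies
$$c\,\Sigma(1/n)-Cn^{-2}\le(e_n^{\rm eq})^2\le\varepsilon^2\le C\,\Sigma(1/n)+Cn^{-2}.$$
If $b$ is nonconstant, then $(e_n^{\rm eq})^2\asymp\Sigma(1/n)$, and $e_n^{\rm det}\ge c_b/n$ for large $n$.

**Theorem 2 (direct and converse theorem).** Let $\omega(r)=\sup_{|y|\le r}\|b(\cdot+y)-b\|_{L^2(\mu)}$. The error $\varepsilon_n$ of the ordinary Euler scheme with $n$ equal steps satisfies
$$\varepsilon_n^2\le Cn^{-1}E\,\omega(|W_{2/n}|)^2+Cn^{-2}.\tag{1}$$
In particular, $\varepsilon_n\le Cn^{-1/2}$. For each $\alpha\in(0,1]$ the following are equivalent:

1. $\omega(r)=O(r^\alpha)$;
2. $\varepsilon_n=O(n^{-(1+\alpha)/2})$;
3. $e_n^{\rm eq}=O(n^{-(1+\alpha)/2})$.

The first condition is a $\mu$-weighted $B^\alpha_{2,\infty}$ condition. The density of $\mu$ is locally bounded below, and is bounded if $d=1$. This settles the Besov question of [1].

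For adaptive methods, give each evaluation a price $\lambda\in(0,1/2)$. The *loss* of a method is
$$\mathcal L_\lambda=E|X_1-\hat X|^2+\lambda\,EN.$$
With $h$ running over the dyadic numbers, set
$$\mathcal N^-(\lambda)=\max_h\frac{\mu\{v_h>\lambda\}}h,\qquad \mathcal N^+(\lambda)=\sum_h\frac{\mu\{v_h>\lambda\}}h.$$
Since $v_h\le K^2h^2$, we have $\mathcal N^-\le\mathcal N^+\le C\log(1/\lambda)\,\mathcal N^-$ and $\mathcal N^+\le C\lambda^{-1/2}$.

The *adaptive scheme* is the averaged Euler scheme in which $h_k$ is the largest dyadic $h\le\lambda^{1/5}$ with $\tau_k\in h\mathbb Z$ and $v_h(\hat X_{\tau_k})\le\lambda$.

**Theorem 3 (adaptive complexity).** Let $b$ be nonconstant. For all sufficiently small $\lambda$:

- (a) the adaptive scheme has $\varepsilon^2+\lambda EN\le C\lambda\,\mathcal N^+(\lambda)$;
- (b) every method has $\mathcal L_\lambda\ge c\lambda\,\mathcal N^-(\lambda)$;
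- (c) every method has $\mathcal L_\lambda\ge c_b\lambda^{3/4}$.

Consequently, with $\gamma=\limsup_{\lambda\to0}\log\mathcal N^+(\lambda)/\log(1/\lambda)$,
$$\sup\{\rho: e_n^{\rm ad}=O(n^{-\rho})\}=\frac{1-\gamma}{2\gamma}\in\Big[\frac12,\frac32\Big].$$

Call $b$ *piecewise Lipschitz* if there is a closed set $\Gamma$, contained in finitely many Lipschitz graphs over hyperplanes, such that $b$ is Lipschitz with one common constant on all balls disjoint from $\Gamma$. It *has a jump* if, near some point, $\Gamma$ is a single such graph and $b$ has different one-sided limits at that point.

**Corollary 4.** In every dimension:

- (a) For each $\alpha\in(0,1)$ there is a compactly supported $b\in C^\alpha$ with $e_n^{\rm ad}\asymp n^{-(1+\alpha)/2}$.
- (b) If $|b(y)-b(x)|\le L(x)|y-x|^\alpha$ for a.e. $(x,y)$, with $\alpha>0$ and $\mu(L^{2/(2+\alpha)})<\infty$, then $e_n^{\rm ad}=O(n^{-(1+\alpha)/2})$. In particular, every scalar drift of bounded variation has $e_n^{\rm ad}=O(1/n)$.
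- (c) If $b$ is piecewise Lipschitz and has a jump, then $\varepsilon_n\asymp e_n^{\rm det}\asymp n^{-3/4}$.
- (d) If $b$ is piecewise Lipschitz and nonconstant, then $e_n^{\rm ad}\asymp n^{-3/2}$ when $b$ is locally constant off $\Gamma$, and $e_n^{\rm ad}\asymp n^{-1}$ otherwise.

Part (c) answers the question in [3]. Part (d) shows that adaptivity doubles the order for the step-function drifts of [1].

*Scope.* Errors are measured in $L^2$, whereas several results quoted above cover other moments. Cost counts evaluations of $W$, not the computation of the deterministic Gaussian integrals $w_h,v_h$. The logarithmic gap between Theorem 3(a) and (b) is not closed in general.

## 2. Preliminaries

We use the augmented filtration $(\mathcal F_t)$ of $W$ and write $E_\tau=E[\,\cdot\mid\mathcal F_\tau]$. For $f\ge0$ and $0<s<t$,
$$P_sf(x+y)\le(t/s)^{d/2}e^{|y|^2/(2(t-s))}P_tf(x).\tag{2}$$
We use the case $y=0$ without comment. We also use the Gaussian Poincaré inequality $\operatorname{Var}f(x+W_t)\le tP_t|\nabla f|^2(x)$.

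A process $Y_t=Y_0+\int_0^t\beta_s\,ds+W_t$ is *admissible* if $\beta$ is progressively measurable and $|\beta|\le K$. The following bounds are of a well-known type.

**Lemma 5.** Let $Y$ be admissible, $\tau$ a bounded stopping time, $t\in(0,1]$ an $\mathcal F_\tau$-measurable time, and $f\ge0$. Then
$$cP_{t/2}f(Y_\tau)\le E_\tau f(Y_{\tau+t})\le CP_{2t}f(Y_\tau).$$

*Proof.* It suffices to treat $f\in C_c^\infty$. Since $|\nabla g_a|=|x|g_a/a$ and $\Delta g_a=(|x|^2/a^2-d/a)g_a$, for every $\delta>0$ we have
$$K|\nabla g_a|\le\frac\delta2\Delta g_a+\Big(\frac{d\delta}{2a}+\frac{K^2}{2\delta}\Big)g_a.$$
Put $a_\pm(r)=r\pm r^{3/2}/3$ and $\psi_\pm(r,\cdot)=e^{\pm2(d+K^2)\sqrt r}P_{a_\pm(r)}f$ for $r\le1$. Taking $\delta=\sqrt r/2$ gives $\pm(\partial_r-\frac12\Delta)\psi_\pm\ge K|\nabla\psi_\pm|$. By Itô's formula, $s\mapsto\psi_\pm(t-s,Y_{\tau+s})$ is a supermartingale for $+$ and a submartingale for $-$. Conclude using $t/2\le a_\pm(t)\le2t$. ∎

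**Lemma 6.** Let $0\le f\le1$, let $Y,Y'$ be admissible, and write $\mu_Y(f)=E\int_0^1f(Y_t)\,dt$.

- (a) For $\delta>0$, $\ \mu_Y(f)\le C\mu_{Y'}(f)+6\delta+\sup_{t\le1}P(|Y_t-Y'_t|^2>\delta)$.
- (b) If $1/h\in\mathbb N$, each of $\mu_Y(f)$ and $h\sum_{0\le k<1/h}Ef(Y_{kh})$ is at most $C$ times the other plus $Ch$.
- (c) $\mu(f(\cdot+y))\le C\mu(f)+6|y|^2$. Each of $\mu(f)$ and $\mu(P_tf)$ is at most $C$ times the other plus $Ct$.

*Proof.* (a) Assume $\delta<1/6$. On $\{|Y_s-Y'_s|^2\le\delta\}$, Lemma 5 and (2) give
$$E_sf(Y_{s+\delta})\le CP_{2\delta}f(Y_s)\le CP_{3\delta}f(Y'_s)\le CE_sf(Y'_{s+6\delta}).$$
Take expectations and integrate over $s\in[0,1-6\delta]$.

(b) If $h\le t<t'\le1$ and $3h\le t'-t\le5h$, conditioning at time $t-h$ gives $Ef(Y_t)\le CEf(Y_{t'})$. Apply this with $t=kh$ and $t'\in[(k+3)h,(k+4)h]$. Apply it also with $t\in[kh,(k+1)h]$ and $t'=(k+4)h$. The omitted boundary terms contribute at most $Ch$.

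(c) Apply (a) to $X+y$ and $X$, in both orders. Then average over $y=W_t$. ∎

Put $b_h=w_h/h$. Then $|\nabla b_h|\le Ch^{-1/2}$, and $b_h\to b$ a.e. as $h\to0$.

**Lemma 7.** We have
$$h^3P_h|\nabla b_h|^2\le CP_hv_h,\qquad \Sigma(2h)\le C\Sigma(h)+Ch^2.\tag{3}$$
If $b$ is nonconstant, then $P_{1/8}|\nabla b_h|(x_0)\ge c_b$ for small $h$.

*Proof.* The martingale representation
$$\int_0^hb(x+W_t)\,dt=w_h(x)+\int_0^h\nabla w_{h-t}(x+W_t)\,dW_t$$
gives $v_h=\int_0^hP_t|\nabla w_{h-t}|^2dt$. From $w_h=w_t+P_tw_{h-t}$ we get
$$P_h|\nabla w_h|^2\le CP_hP_{h-t}|\nabla w_t|^2+2P_hP_t|\nabla w_{h-t}|^2.$$
Integrating over $t\in[0,h]$ proves the first inequality.

Splitting $[0,2h]$ in half and using the Poincaré inequality gives
$$v_{2h}\le2v_h+2P_hv_h+2hP_h|\nabla w_h|^2\le2v_h+CP_hv_h.$$
Lemma 6(c) and $v_h\le K^2h^2$ give the second inequality.

Finally, if $P_{1/8}|\nabla b_h|(x_0)\to0$ along some sequence $h\to0$, then $\nabla b=0$ as a distribution. ∎

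Let $\mathcal E$ be the Girsanov density on $[0,h]$, $h\le1$, of a drift bounded by $K$. The standard moment and exponential martingale bounds give
$$E(\mathcal E-1)^2\le Ch,\qquad P(\mathcal E<\tfrac12)+E[\mathcal E;\mathcal E>2]\le Ce^{-c/h}.\tag{4}$$
Hence, if $E\xi=0$ and $|\xi|\le C$,
$$E[|\xi|^2\mathcal E]+h^{-1}|E[\xi\mathcal E]|^2\le CE|\xi|^2+Ce^{-c/h}.\tag{5}$$

## 3. Stability without loss of moments

We use the Zvonkin–Veretennikov transformation together with maximal functions, as in [3]. The estimates here stay in $L^2$ and are uniform under the addition of a constant drift $\eta$.

**Lemma 8.** There is $\kappa=\kappa(d,K)$ with the following property. For each $\eta\in\mathbb R^d$ there are $u\in\bigcap_{q<\infty}W^{2,q}_{\rm loc}(\mathbb R^d;\mathbb R^d)$ and $M:\mathbb R^d\to[1,\infty]$ such that
$$\tfrac12\Delta u+(b+\eta)\cdot\nabla u=\kappa u-b,\qquad |u|+|\nabla u|\le\tfrac12,$$
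and $|\nabla u(x)-\nabla u(y)|\le M(x)|x-y|$ for all $x\ne y$. Moreover, for admissible $Y$, bounded stopping times $\tau$ and $\delta\le1$,
$$E_\tau\int_\tau^{\tau+\delta}M(Y_t+t\eta)^2dt\le C\sqrt\delta.\tag{6}$$

*Proof.* We have $\|\nabla P_tf\|_\infty\le Ct^{-1/2}\|f\|_\infty$. So for large $\kappa$ the map
$$u\mapsto\int_0^\infty e^{-\kappa t}P_t[b+b\cdot\nabla u](\cdot+t\eta)\,dt$$
is a contraction of the ball of radius $1/2$ in $C_b^1$. Its fixed point solves the equation and lies in $W^{2,q}_{\rm loc}$.

The function $U(t,x)=u(x+t\eta)$ satisfies $|U|+|\partial_tU+\frac12\Delta U|\le C$. The interior parabolic $L^q$ estimate therefore bounds $\nabla^2U$ in $L^q([0,1]\times B(z,3))$, uniformly in $z$ and $\eta$.

By Morrey's inequality we may take
$$M(x)=C\Big(1+\sup_{r\le2}r^{-d}\int_{B(x,r)}|\nabla^2u|^{2d}\Big)^{1/(2d)}.$$
By the maximal theorem, $M(x+t\eta)^2$ is bounded in $L^p$, $p=d+2$, uniformly over unit space-time cubes.

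Now use Lemma 5, the bound $g_{2t}(x)\le Ce^{-|x|^2/8}g_{4t}(x)$, and Hölder's inequality on each cube. This bounds the left side of (6) by $C\|g_{4t}(x)\|_{L^{p'}([0,\delta]\times\mathbb R^d)}=C\sqrt\delta$. ∎

**Lemma 9.** Let $T\le1$, and let $Z_t=R_t+\int_0^tp_s\,ds+\int_0^t\sigma_s\,dW_s$ be bounded, adapted and càdlàg on $[0,T]$. Suppose $|p|+|\sigma|\le m|Z|$, where $E_\tau\int_\tau^{\tau+\delta}m^2dt\le C\sqrt\delta$ for all $\tau,\delta$ as in (6). Then $\|Z_T^*\|_2\le C\|R_T^*\|_2$, where $*$ denotes the running supremum of the norm.

*Proof.* Let $t=s+\delta\le T$. For $a>0$, apply the hypothesis at the first time $r\ge s$ at which $(Z_r^*)^2$ exceeds $a$. This gives
$$E\int_s^tm_r^2\,1_{\{(Z_r^*)^2>a\}}\,dr\le C\sqrt\delta\,P((Z_t^*)^2>a).$$
Integrate in $a$ and use Doob's inequality to obtain
$$E(Z_t^*)^2\le CE(Z_s^*)^2+CE(R_T^*)^2+C\sqrt\delta\,E(Z_t^*)^2.$$
Fix a small $\delta$, absorb the last term, and iterate. ∎

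Let $X^{x,\eta}$ solve the SDE with drift $b+\eta$ and initial value $x$, and let $X^x=X^{x,0}$. The map $\Phi=\mathrm{id}+u$ is bi-Lipschitz. By the Itô–Krylov formula,
$$d\Phi(X^{x,\eta})=(\eta+\kappa u(X^{x,\eta}))\,dt+\nabla\Phi(X^{x,\eta})\,dW.$$
For $\Phi(X^{x',\eta'})$ there is the extra drift $\nabla\Phi(X^{x',\eta'})(\eta'-\eta)$. Lemma 9, applied to the difference with $m=CM(X^{x,\eta})$, gives
$$\|X_T^{x,\eta}-X_T^{x',\eta'}\|_2\le C\big(|x-x'|+T|\eta-\eta'|\big),\qquad T\le1.\tag{7}$$

The next result is a version of Milstein's fundamental convergence theorem [14] for measurable drift and random steps. Let $0=\tau_0<\dots<\tau_N=1$ be stopping times, with $N$ bounded and each $h_k$ being $\mathcal F_{\tau_k}$-measurable. Write $E_k=E_{\tau_k}$ and $\Delta_kW=W_{\tau_{k+1}}-W_{\tau_k}$.

Given $\mathcal F_{\tau_k}$-measurable vectors $Y_k$, let $\tilde X$ solve the SDE on $[\tau_k,\tau_{k+1})$ starting from $Y_k$, and put $\tilde X_1=Y_N$. The *local errors* are $\zeta_k=Y_{k+1}-\tilde X_{\tau_{k+1}-}$. Put
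$$[\xi]_k^2=E_k|\xi|^2+h_k^{-1}|E_k\xi|^2.$$

**Proposition 10.** Suppose $|\zeta_k|+|Y_k-\hat X_{\tau_k}|\le Ch_k$ for $k<N$, for some admissible $\hat X$ starting at $x_0$. Then
$$E\max_k|X_{\tau_k}-Y_k|^2\le C|Y_0-x_0|^2+CE\sum_{k<N}[\zeta_k]_k^2.$$

*Proof.* Take $\eta=0$ and apply Lemma 9 to $Z=\Phi(\tilde X)-\Phi(X)$ with $m=CM(X)$. Here $R$ is $Z_0$ plus the accumulated jumps of $\Phi(\tilde X)$. The jump at $\tau_{k+1}$ is
$$\nabla\Phi(Y_k)(\zeta_k-E_k\zeta_k)+\nabla\Phi(Y_k)E_k\zeta_k+r_k,\qquad |r_k|\le\theta_k|\zeta_k|,$$
where
$$\theta_k=\sup\{|\nabla u(y)-\nabla u(Y_k)|:\ |y-Y_k|\le|\Delta_kW|+Ch_k\}\le1.$$
Doob's inequality handles the sum of the first terms. Cauchy–Schwarz and $\sum h_k=1$ handle the second terms.

For every $x\in B(\hat X_{\tau_k},\sqrt{h_k})$ we have $\theta_k\le M(x)(|\Delta_kW|+C\sqrt{h_k})$. Averaging over $x$ and using Lemma 5,
$$E_k\theta_k^2\le Ch_kP_{h_k/4}M^2(\hat X_{\tau_k})\le CE_k\int_{\tau_k}^{\tau_{k+1}}M(\hat X_t)^2dt.$$
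By (6), $E_{j+1}\sum_{k\ge j}\theta_k^2\le C$.

We finish with an argument of Fefferman–Garsia type. Let $S_k=\sum_{j\le k}\theta_j|\zeta_j|$ and $S=S_{N-1}$. Then
$$E\sum_k\theta_k^2S_k^2=E\sum_j(S_j^2-S_{j-1}^2)\sum_{k\ge j}\theta_k^2\le CES^2.$$
Since $S^2\le2\sum_k\theta_kS_k|\zeta_k|$, Cauchy–Schwarz gives $ES^2\le CE\sum_k|\zeta_k|^2$. ∎

## 4. Upper bounds

Interpolate either Euler scheme by keeping its drift constant on each step. The resulting process $\hat X$ is admissible. If all steps are at most $\bar h$, then
$$|X_t-\hat X_t|\le\max_k|X_{\tau_k}-\hat X_{\tau_k}|+2K\bar h.$$
Apply Lemma 6(b), then Lemma 6(a) with $\delta=\varepsilon+16K^2\bar h^2$ and Chebyshev's inequality. For $0\le f\le1$ and $1/h\in\mathbb N$ this gives
$$h\sum_{0\le k<1/h}Ef(\hat X_{kh})\le C\big(\mu(f)+\varepsilon+h+\bar h^2\big).\tag{8}$$

For the averaged scheme, a step of length $h$ from $x$ has local error $w_h(x)-\int_0^hb(X_t^x)\,dt$. Girsanov's theorem, (5) and Proposition 10 give
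$$\varepsilon^2\le CE\sum_{k<N}\big(v_{h_k}(\hat X_{\tau_k})+e^{-c/h_k}\big).\tag{9}$$

### Equal steps

Let $h=1/n$ and use (8) with $f=v_h/(Kh)^2$. Then (9) gives $\varepsilon^2\le C\Sigma(h)+Ch\varepsilon+Ch^2$. Young's inequality yields the upper bound in Theorem 1.

### Adaptive steps

Let $\bar h$ be the largest dyadic number not exceeding $\lambda^{1/5}$. By induction, every step is a multiple of the largest dyadic number not exceeding $\sqrt\lambda/K$. So the scheme is well defined and $N$ is bounded. By (9), $\varepsilon^2\le C\lambda EN$.

The steps are the leaves of a binary forest of dyadic intervals with $1/\bar h$ roots. Thus $N$ equals $1/\bar h$ plus the number of interior nodes. If $[t,t+h]$ is an interior node, then $t$ is a grid point at which the step $h$ was rejected. Hence $v_h(\hat X_t)>\lambda$, which forces $h>\sqrt\lambda/K$.

Summing (8) with $f=1_{\{v_h>\lambda\}}$ over these $h$, after dividing by $h$, gives
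$$EN\le C\big(\lambda^{-1/5}+\mathcal N^+(\lambda)+\lambda^{-1/2}\varepsilon\big).$$
Combining this with $\varepsilon^2\le C\lambda EN$ and Young's inequality,
$$\varepsilon^2+\lambda EN\le C\lambda\,\mathcal N^+(\lambda)+C\lambda^{4/5}.\tag{10}$$

### The ordinary Euler scheme: proof of (1)

Let $h=1/n$. The one-step bias $hb-w_h$ is too large for Proposition 10. We remove it by a martingale–coboundary decomposition in the spirit of Gordin.

The function $m(z)=(1-e^{-z})^{-1}-z^{-1}$ is smooth on $[0,\infty)$ and bounded, with bounded derivatives. Hence $e^{-z}m(z)$, with $z=|\xi|^2/2$, is the Fourier transform of a Schwartz function $\phi$. The signed measure $\nu=\delta_0-\int_0^1g_t\,dt+\phi$ has finite absolute moments and Fourier transform $m(z)$. Therefore $\nu-\nu*g_1=\delta_0-\int_0^1g_t\,dt$.

It follows that $Q(x)=h\int b(x+\sqrt h\,y)\,\nu(dy)$ satisfies, at every point,
$$Q-P_hQ=hb-w_h,\qquad |Q|\le Ch.$$
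Apply Proposition 10 to $Y_k=\hat X_{kh}+Q(\hat X_{kh})$. With $x=\hat X_{kh}$, the local error is
$$\zeta_k=\Big(w_h(Y_k)-\int_{kh}^{(k+1)h}b(\tilde X_t)\,dt\Big)+\big(w_h(x)-w_h(Y_k)\big)+\big(Q(\hat X_{(k+1)h})-P_hQ(x)\big).$$

Put $D_t(x)=E|b(x+W_t)-b(x)|^2$. If $|y-x|\le Ch$ and $t\ge h^2$, then by (2),
$$P_t|b-b(x)|^2(y)\le CD_{2t}(x),\qquad |\nabla P_tb(y)|^2\le Ct^{-1}D_{2t}(x).$$
Bounding the contribution of $t<h^2$ by means of $|b|\le K$, we obtain for such $y$
$$v_h(y)+h|\nabla w_h(y)|^2\le Ch^3+Ch^{3/2}\int_0^ht^{-1/2}D_{2t}(x)\,dt.$$
By (5) and the mean value theorem, this right side bounds $[\,\cdot\,]_k^2$ of the first two terms of $\zeta_k$.

For the third term, use (5) with the constant drift $b(x)$. Its $[\,\cdot\,]_k^2$ is at most
$$C\operatorname{Var}Q(x+W_h)+Ch^3\le Ch^2\int D_h(x+\sqrt h\,y)\,|\nu|(dy)+Ch^3.$$
Altogether $[\zeta_k]_k^2\le Ch^3+Ch^2f(x)$, where
$$f=h^{-1/2}\int_0^ht^{-1/2}D_{2t}\,dt+\int D_h(\cdot+\sqrt h\,y)\,|\nu|(dy)\le C.$$
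Proposition 10 and (8) give $\varepsilon_n^2\le Ch(\mu(f)+\varepsilon_n+h)$. Lemma 6(c) gives $\mu(f)\le CE\,\omega(|W_{2h}|)^2+Ch$. This proves (1). ∎

## 5. A lower bound for all methods

We show that an unobserved time interval creates uncertainty at least of the order of
$$\bar v_h:=P_{4h}v_h,$$
and that this uncertainty survives until time $1$. Comparing conditionally independent copies is the idea of the coupling-of-noise method [6].

By (7) and pathwise uniqueness, we may fix Borel solution maps with $S_T(y,W)=X_T^y$ a.s. and $|S_T(y,w)-y-w_T|\le KT$. They also represent solutions with independent random initial values. By the Cameron–Martin theorem, $S_T(y,(W_t+t\eta)_t)=X_T^{y,\eta}$ a.s.

We use the following elementary fact twice. Let $\xi,\xi'$ be independent, and let $V=V(\xi')\ge0$ be integrable. Let $A$ be an event determined by $(\xi,\xi')$, with $P(A\mid\xi')\ge p$ on $\{V>0\}$. Then
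$$E\big[\lambda\wedge E[V1_A\mid\xi]\big]\ge p\,(\lambda\wedge EV).\tag{11}$$
Indeed, $E[V1_A\mid\xi]=q\,EV$ with $0\le q\le1$ and $Eq\ge p$, and $\lambda\wedge(q\,EV)\ge q(\lambda\wedge EV)$.

**Lemma 11 (bridges).** If $a=64h$ and $|z|\le\sqrt a$, then
$$\operatorname{Var}\Big(\int_0^ab(x+W_t)\,dt\ \Big|\ W_a=z\Big)\ge c\,\bar v_h(x).$$

*Proof.* By scaling, take $a=1$, $x=0$ and $h=1/64$. By bounded a.e. approximation, assume that $b$ is smooth with bounded derivatives.

Let $B$ be the Brownian bridge from $0$ to $z$, and let $\varphi(t,y)=E[\int_t^1b(B_s)\,ds\mid B_t=y]$. For $t<1$,
$$\partial_t\varphi+\tfrac12\Delta\varphi+\frac{z-y}{1-t}\cdot\nabla\varphi+b=0.$$
Put $q(y)=\int_{1/4}^{3/4}|\nabla\varphi(t,y)|^2dt$. For $t\in[\frac14,\frac34]$, the density of $B_t$ is at least $ce^{-3|y|^2}$. By Itô's isometry, the variance in question is at least $c\int q(y)e^{-3|y|^2}dy$.

Integrate the equation against a fixed smooth probability density $\rho(t)$ supported in $(\frac14,\frac34)$. This gives $b=f_1+f_2-\frac12\Delta f_3$, where
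$$f_1=\int\rho'\varphi\,dt,\qquad f_2=-\int\rho\,\frac{z-y}{1-t}\cdot\nabla\varphi\,dt,\qquad f_3=\int\rho\varphi\,dt.$$
These satisfy $|\nabla f_1|^2+|f_2|^2+|\nabla f_3|^2\le C\tilde q$, where $\tilde q=(1+|y|^2)q$.

By Itô's formula,
$$\int_0^h\tfrac12\Delta f_3(y+W_t)\,dt=f_3(y+W_h)-f_3(y)-\int_0^h\nabla f_3(y+W_t)\,dW_t.$$
The Poincaré inequality for $f_1$ and $f_3$, Cauchy–Schwarz and Itô's isometry now give $v_h\le CP_h\tilde q+C\int_0^hP_t\tilde q\,dt$. Hence
$$\bar v_h(0)\le CP_{5/64}\,\tilde q(0)\le C\int q(y)e^{-3|y|^2}dy.\qquad∎$$

**Lemma 12 (one interval).** Let $a=64h$ and $K\sqrt a\le1/2$. For all $x$ and all $\lambda>0$,
$$E\big[\lambda\wedge\operatorname{Var}(X^x_{2a}\mid W_{2a})\big]\ge c\,(\lambda\wedge\bar v_h(x))-Ce^{-c/h}.$$

*Proof.* Let $H(y,\zeta)$ be the mean of $S_a(y,\cdot)$ under the Brownian bridge ending at $\zeta$. For $\zeta\ne\zeta'$, put
$$\Xi=H(y,W_a+\zeta)-H(y,W_a+\zeta')=E\big[X_a^{y,\zeta/a}-X_a^{y,\zeta'/a}\mid W_a\big].$$
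By (7), $\|\Xi\|_2\le C|\zeta-\zeta'|$.

By Pinsker's inequality, the densities of the two shifted Wiener measures are within $|\zeta-\zeta'|/\sqrt a$ in $L^1$. Since $|S_a(y,w)-y-w_a|\le Ka$, we get
$$|E\Xi|\ge(1-K\sqrt a)|\zeta-\zeta'|\ge\tfrac12|\zeta-\zeta'|.$$
By Cauchy–Schwarz, there are $p,R>0$ depending only on $d,K$ such that, for $Z\sim N(0,aI)$,
$$P\big(|Z|\le R\sqrt a,\ \ |H(y,Z+\zeta)-H(y,Z+\zeta')|>\tfrac14|\zeta-\zeta'|\big)\ge p.\tag{12}$$

Write $X=X^x$, $\sigma^2(z)=\operatorname{Var}(X_{2a}\mid W_{2a}=z)$ and $\chi(y)=e^{-|y-x|^2/a}$. We have
$$E[X_{2a}\mid\mathcal F_a,W_{2a}]=H(X_a,W_{2a}-W_a).$$
Given $W_{2a}=z$, the path on $[0,a]$ has density $g_a(z-W_a)/g_{2a}(z)$ with respect to Wiener measure. For $|z|\le R\sqrt a$, this density is at least $c\chi(X_a)$.

Let $W'_a$ be a conditionally independent copy of $W_a$ given $X_a$. For a.e. such $z$, the triangle inequality gives
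$$\begin{aligned}\sigma^2(z)&\ge c\inf_{m\in\mathbb R^d}E\big[\chi(X_a)|H(X_a,z-W_a)-m|^2\big]\\&\ge c\,E\big[\chi(X_a)|H(X_a,z-W_a)-H(X_a,z-W'_a)|^2\big].\end{aligned}$$
Use $g_{2a}\ge cg_a$, (12), and (11) with $\xi=Z$ and $\xi'=(X_a,W_a,W'_a)$. The result is
$$E[\lambda\wedge\sigma^2(W_{2a})]\ge c\,\big(\lambda\wedge E[\chi(X_a)|W_a-W'_a|^2]\big).$$

Let $F=\int_0^ab(X_t)\,dt$ and $m(X_a)=E[F\mid X_a]$, so that $|m|\le Ka$. Since $W_a=X_a-x-F$, the last expectation equals $2E[\chi(X_a)|F-m(X_a)|^2]$. By Girsanov's theorem and (4), it is at least
$$E\Big[\chi(x+W_a)\Big|\int_0^ab(x+W_t)\,dt-m(x+W_a)\Big|^2\Big]-Ce^{-c/h}.$$
Restrict to $|W_a|\le\sqrt a$ and apply Lemma 11. ∎

For $d\ge2$, averaging over the unknown future could in principle cancel a displacement of the solution. The next lemma excludes this. The idea is that a large constant drift averages out $b$ in the direction of motion.

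**Lemma 13 (persistence).** Let $T\le1$, and let $\mathcal H$ be a $\sigma$-field for which $W_T$ is measurable. For $x\ne y$,
$$P\big(|E[X_T^x-X_T^y\mid\mathcal H]|>\tfrac14|x-y|\big)\ge c.$$

*Proof.* Let $e=(x-y)/|x-y|$, let $\eta=Ae$ with $A\ge1$, and put $U_T(z)=E\int_0^Tb(X_t^{z,\eta})\,dt$. First suppose that $b$ is smooth with bounded derivatives. Duhamel's formula gives
$$U_T=\int_0^TP_{T-t}[b+b\cdot\nabla U_t](\cdot+(T-t)\eta)\,dt.$$
We have $\|\nabla P_tf\|_\infty\le Ct^{-1/2}\|f\|_\infty$ and $[\nabla P_tf]_{C^{1/2}}\le Ct^{-3/4}\|f\|_\infty$. The singular Gronwall inequality therefore gives $\|\nabla U_T\|_{C^{1/2}}\le C$, independently of $A$.

By the Markov property, $U_{T+r}(z)=U_r(z)+EU_T(X_r^{z,\eta})$. Hence $|EU_T(X_r^{z,\eta})-U_T(z)|\le2Kr$. For $r\le1$ we also have $E|X_r^{z,\eta}-z-r\eta|\le C\sqrt r$. Thus
$$|U_T(z+rAe)-U_T(z)|\le C\sqrt r.$$
Taylor's formula with $r=A^{-3/2}$ gives $|\partial_eU_T|\le CA^{-1/4}$.

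Fix $A=A(d,K)$ so large that this implies $|U_T(x)-U_T(y)|\le\frac12|x-y|$. The last inequality extends to measurable $b$ by mollification and Girsanov's formula.

Put $\Psi=e^{\eta\cdot W_T-A^2T/2}$ and $\Xi=E[X_T^x-X_T^y\mid\mathcal H]/|x-y|$. By the Cameron–Martin theorem, $|x-y|\,E[\Psi\Xi]=x-y+U_T(x)-U_T(y)$. Therefore
$$\tfrac12\le|E[\Psi\Xi]|\le\tfrac14+\|\Psi\|_4\|\Xi\|_2\,P(|\Xi|>\tfrac14)^{1/4}.$$
Both norms are at most $C$, the second by (7). ∎

**Proposition 14.** Let $h$ be as in Lemma 12, let $\ell=128h$, and assume $1/\ell\in\mathbb N$. Given a method, let $A_i$ be the event that it evaluates $W$ in the open interval $(i\ell,(i+1)\ell)$. For every $\lambda>0$ and every $J\subset\{0,\dots,1/\ell-1\}$,
$$E|X_1-\hat X|^2+\lambda\sum_{i\in J}P(A_i)\ge c\sum_{i\in J}E\big[\lambda\wedge\bar v_h(X_{i\ell})\big]-Ce^{-c/h}.$$

*Proof.* Condition on the random seed. We may assume that the method first evaluates $W$ at all multiples of $\ell$, since this does not change the left side.

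Let $\mathcal D$ be its record of evaluation times and values, and let $\Pi_t=E[X_1\mid\mathcal F_t,\mathcal D]$. This is a martingale with $\Pi_1=X_1$, so
$$E|X_1-\hat X|^2\ge E|\Pi_1-\Pi_0|^2\ge\sum_{i\in J}E|\Pi_{(i+1)\ell}-\Pi_{i\ell}|^2.$$

Fix $i$, and put $s=i\ell$ and $t=s+\ell$. Decompose $W$ into three independent parts:

- $\Theta$, consisting of the path up to time $s$ and the increment $W_t-W_s$;
- the Brownian bridge $B$ on $[s,t]$;
- the future increments $W^+=W_{t+\cdot}-W_t$.

Let $\mathcal D'$ be the record obtained by running the method until it stops or first attempts an evaluation in $(s,t)$. It is a function of $(\Theta,W^+)$, and it determines $W_t-W_s$ and $W^+_{1-t}$.

The event $A_i^c$ belongs to both $\sigma(\mathcal D)$ and $\sigma(\mathcal D')$, and $\mathcal D=\mathcal D'$ on it. So on $A_i^c$ we may replace $\mathcal D$ by $\mathcal D'$ in the definitions of $\Pi_s$ and $\Pi_t$.

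Now fix $\Theta$. Then $X_t=\psi(B)$ for a Borel function $\psi$. Put $H(y)=E[S_{1-t}(y,W^+)\mid\mathcal D']$, defined using a regular conditional law. Since $B$ is independent of $(W^+,\mathcal D')$, on $A_i^c$ we have
$$\Pi_t=H(\psi(B)),\qquad \Pi_s=E_BH(\psi(B)).$$
With $B'$ an independent copy of $B$, it follows that
$$E\big[\lambda1_{A_i}+|\Pi_t-\Pi_s|^2\mid\Theta\big]\ge E_{W^+}\Big[\lambda\wedge\tfrac12E_{B,B'}|H(\psi(B))-H(\psi(B'))|^2\Big].$$

Apply Lemma 13, and then (11) with $\xi=W^+$, $\xi'=(B,B')$ and $V=|\psi(B)-\psi(B')|^2$. The right side is at least $c(\lambda\wedge\operatorname{Var}(X_t\mid\Theta))$. By the Markov property and Lemma 12, the expectation of this is at least $cE[\lambda\wedge\bar v_h(X_s)]-Ce^{-c/h}$.

Sum over $i\in J$, absorbing the factor $1/\ell$ into the exponential. ∎

## 6. Completion of the proofs

We have $\lambda\wedge\bar v_h\ge P_{4h}(\lambda\wedge v_h)$. So Lemma 6(b) and (c) give
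$$\sum_{0\le i<1/\ell}E[\lambda\wedge\bar v_h(X_{i\ell})]\ge ch^{-1}\mu(\lambda\wedge v_h)-C\lambda.\tag{13}$$

By Lemma 5, $Ef(X_t)\ge cP_{1/4}f(x_0)$ for $f\ge0$ and $t\in[\frac12,1]$. Also $\sum_iP(A_i)\le EN$. So for small dyadic $h$, every method satisfies
$$\mathcal L_\lambda\ge ch^{-1}P_{1/4}(\lambda\wedge\bar v_h)(x_0)-Ce^{-c/h}.\tag{14}$$

For $n$ deterministic times, take $\ell=1/(4n)$. At least $n$ of the intervals in $[\frac12,1]$ contain no evaluation. Apply Proposition 14 to these with $\lambda=K^2h^2$, and use (3). For large $n$,
$$(e_n^{\rm det})^2\ge ch^2P_{1/4}|\nabla b_h|^2(x_0)-Ce^{-c/h},\qquad h=\frac1{512n}.\tag{15}$$

### Proof of Theorem 1

The upper bound was proved in Section 4. For the lower bound take $\ell=1/n$ and $\lambda=K^2h^2$. Every $A_i$ is empty, so Proposition 14 and (13) give
$$(e_n^{\rm eq})^2\ge c\,\Sigma\big(1/(128n)\big)-Cn^{-2}.$$
Now apply the second inequality of (3) seven times. The small $n$ excluded by Lemma 12 are covered by enlarging $C$.

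If $b$ is nonconstant, Lemma 7 and (15) give $e_n^{\rm det}\ge c_b/n$ for large $n$. Lemmas 5 and 7 give $\Sigma(h)\ge ch^{-1}P_{1/4}v_h(x_0)\ge c_bh^2$ for small $h$. Hence the terms $n^{-2}$ can be absorbed on both sides. ∎

### Proof of Theorem 2

Estimate (1) gives 1 ⇒ 2, and 2 ⇒ 3 is immediate. For 3 ⇒ 1 we follow Bernstein's telescoping argument.

Let $h$ be dyadic. Theorem 1 gives $\Sigma(h)\le C_bh^{1+\alpha}$. By (3) and two applications of Lemma 6(c),
$$\mu(|\nabla b_h|^2)\le Ch^{-2}\Sigma(h)+C\le C_bh^{\alpha-1}.$$
Integrating along segments and using Lemma 6(c) again,
$$\|b_h(\cdot+y)-b_h\|_{L^2(\mu)}^2\le C_b|y|^2\big(h^{\alpha-1}+|y|^2/h\big).\tag{16}$$

Since $b_{2h}=\frac12(b_h+P_hb_h)$, averaging (16) over $y=W_h$ gives $\|b_{2h}-b_h\|_{L^2(\mu)}\le C_bh^{\alpha/2}$. Summing over finer dyadic scales gives $\|b-b_h\|_{L^2(\mu)}\le C_bh^{\alpha/2}$.

For $0<|y|\le1$, choose a dyadic $h\in(|y|^2/2,|y|^2]$. Lemma 6(c) gives $\|(b-b_h)(\cdot+y)\|_{L^2(\mu)}\le C_b|y|^\alpha$. Together with (16), this yields $\|b(\cdot+y)-b\|_{L^2(\mu)}\le C_b|y|^\alpha$. ∎

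### Proof of Theorem 3

We first prove (c). Fix a method. For small dyadic $h$ define
$$G_h=P_h|\nabla b_h|,\qquad a_h=\sqrt{\lambda/h^3},\qquad \mathfrak m(h)=P_{1/4-2h}(G_h-a_h)_+(x_0).$$
The identity $b_{2h}=\frac12(b_h+P_hb_h)$ gives $G_{2h}\le\frac12(P_h+P_{2h})G_h$. By Jensen's inequality and (2),
$$\begin{aligned}\mathfrak m(2h)&\le(1+Ch)\,P_{1/4-2h}(G_h-a_{2h})_+(x_0)\\&\le(1+Ch)\,\mathfrak m(h)+Ca_hP_{1/4}1_{\{G_h>a_{2h}\}}(x_0).\end{aligned}$$
By (3), $h^3G_h^2\le C\bar v_h$. So $\bar v_h\ge c\lambda$ wherever $G_h>a_{2h}$, and (14) gives
$$\mathfrak m(2h)\le(1+Ch)\,\mathfrak m(h)+C(\lambda h)^{-1/2}\big(\mathcal L_\lambda+e^{-c/h}\big).\tag{17}$$

Because $G_h\le Ch^{-1/2}$, we have $\mathfrak m(h_1)=0$ for some dyadic $h_1\asymp\lambda^{1/2}$. For a dyadic $h_2\asymp\lambda^{1/4}$, Lemma 7 gives $\mathfrak m(h_2)\ge c_b-C\lambda^{1/8}$.

Iterate (17) from $h_1$ to $h_2$. The product of the factors $1+Ch$ is bounded, and the sum is geometric. We obtain
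$$c_b-C\lambda^{1/8}\le C\lambda^{-3/4}\big(\mathcal L_\lambda+e^{-c\lambda^{-1/4}}\big),$$
which proves (c).

Part (a) follows from (10), because (c) allows the term $\lambda^{4/5}$ to be absorbed into the left side.

For (b), let $h$ be dyadic. If $h\le\lambda^{1/5}$, Proposition 14 and (13) give
$$\lambda h^{-1}\mu\{v_h>\lambda\}\le C\mathcal L_\lambda+C\lambda.$$
If $h>\lambda^{1/5}$, the left side is at most $\lambda^{4/5}$. By (c), it is at most $C\mathcal L_\lambda$ in both cases.

We record how these bounds convert to orders. Let $\theta\in(0,1)$.

- If $\mathcal N^+(\lambda)=O(\lambda^{-\theta})$, then (a) with $\lambda=C_bn^{-1/\theta}$ gives $e_n^{\rm ad}=O(n^{-(1-\theta)/(2\theta)})$.
- If every method has $\mathcal L_\lambda\ge c_b\lambda^{1-\theta}$ for small $\lambda$, then $\lambda=(c_b/(2n))^{1/\theta}$ gives the matching lower bound.
- If $e_n^{\rm ad}=O(n^{-\rho})$, then (b) gives $\lambda\,\mathcal N^-(\lambda)\le C_b\inf_n(n^{-2\rho}+\lambda n)$. Hence $\gamma\le1/(1+2\rho)$.

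Finally, $\gamma\le1/2$ because $\mathcal N^+\le C\lambda^{-1/2}$, and $\gamma\ge1/4$ by (a) and (c). This proves the formula for the optimal order. ∎

### Proof of Corollary 4

We use the bound $v_h\le h\int_0^hD_t\,dt$, with $D_t$ as in Section 4, and the conversions above.

(a) Take the Weierstrass function used in [9], namely $\sum_{j\ge1}2^{-j\alpha}\sin(2^jx_1)\,e_1$. Let $b$ be its product with a smooth compactly supported function equal to $1$ on $[-10,10]^d$. Theorem 2 gives the upper bound.

On $[0,2\pi]^d$, the cutoff changes $\nabla b_h$ by an exponentially small amount. Parseval's identity, applied to the frequency with $4^jh\in[1,4)$, gives $P_{1/4}|\nabla b_h|^2(x_0)\ge c_bh^{\alpha-1}$.

Hölder continuity gives $\bar v_h\le\lambda:=C_bh^{2+\alpha}$ everywhere. So (14) and (3) give $\mathcal L_\lambda\ge c_bh^{1+\alpha}$. By monotonicity in $\lambda$, the lower conversion applies with $\theta=1/(2+\alpha)$.

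(b) Here $v_h\le C_bL^2h^{2+\alpha}$ a.e. Summing a geometric series gives
$$\mathcal N^+(\lambda)\le C_b\lambda^{-1/(2+\alpha)}\mu\big(L^{2/(2+\alpha)}\big).$$
For a scalar drift of bounded variation, take $\alpha=1$ and $L(x)=\sup_{r>0}r^{-1}|Db|([x-r,x+r])$. This function is in weak $L^1$. Since $\mu$ is a probability measure with bounded density, $\mu(L^{2/3})<\infty$.

(c) Let $\varrho(x)=\operatorname{dist}(x,\Gamma)$. Lemma 5 gives $P(\varrho(X_t)\le r)\le C_br/\sqrt t$, and hence
$$\mu\{\varrho\le r\}\le C_br.\tag{18}$$
Thus $\omega(r)^2=O(r)$, and Theorem 2 gives $\varepsilon_n=O(n^{-3/4})$.

Near the jump, consider segments in the vertical direction of the graph, centred on the graph and of length $R\sqrt h$. For fixed large $R$ and small $h$, the values of $b_h$ at the two ends differ by at least half the jump. By Cauchy–Schwarz, the integral of $|\nabla b_h|^2$ over each segment is at least $c_bh^{-1/2}$. Fubini's theorem and (15) give $(e_n^{\rm det})^2\ge c_bn^{-3/2}$.

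(d) Suppose first that $b$ is locally constant off $\Gamma$. Then $v_h\le Ch^2e^{-\varrho^2/(4h)}$. By (18),
$$\mathcal N^+(\lambda)\le C_b\sum_hh^{-1/2}\sqrt{\log_+(Ch^2/\lambda)}\le C_b\lambda^{-1/4}.$$
Together with Theorem 3(c), this gives $e_n^{\rm ad}\asymp n^{-3/2}$.

Otherwise $\nabla b\ne0$ on a set of positive measure. Part (b), with $\alpha=1$ and $L=C_b(1+1/\varrho)$, applies by (18) and gives $e_n^{\rm ad}=O(1/n)$.

At points of differentiability off $\Gamma$, dominated convergence gives $h^{-3}v_h\to\frac13|\nabla b|^2$. So there is $\delta>0$ with $\mu\{v_h>\delta h^3\}\ge\delta$ for all small $h$. Hence $\mathcal N^-(\lambda)\ge c_b\lambda^{-1/3}$, and Theorem 3(b) gives $e_n^{\rm ad}\ge c_b/n$. ∎
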